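\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Flat}{\mathbb{F}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Uniqueness and stability of optimal traffic paths]
{Almost everywhere uniqueness and H\"older stability of optimal traffic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In branched transport, carrying a flow $\theta$ costs $\theta^\alpha$ per unit
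length, with $\alpha\in(0,1)$. Limits of optimal networks are known to be
optimal, but optimal networks need not be unique, and the known stability
theorems give no rate.

We prove that, after almost every small positive perturbation, an arbitrary
measure of finite cost in $\R^d$ is irrigated from a point by exactly one optimal
network, provided $\alpha>1-\frac1{d-1}$. For $\alpha>1-\frac1d$ and almost every
density we prove a H\"older estimate which bounds the distance of any network from
the optimal one by its errors in the cost and in the marginals. For finitely many
sources and sinks we prove, for every $\alpha$, uniqueness outside an algebraic
hypersurface of configurations (for all masses if $d\ge3$, for almost all masses
if $d=2$). The same holds for Euclidean Steiner trees in every dimension $d\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Branched transport is a model for networks, such as rivers, blood vessels or
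pipelines, in which it pays to move mass in bulk. The cost per unit length is a
concave power of the flow, so that separate flows tend to merge. The discrete
model is due to Gilbert \cite{Gil}. It was extended to arbitrary measures by Xia
\cite{Xia} and by Maddalena, Solimini and Morel \cite{MSM}; the standard reference
is \cite{BCM}.

Let $d\ge2$ and let $X\subset\R^d$ be a compact convex set with non-empty interior
and with $0\in X$. A \emph{traffic path} $T$ from $\mu^-$ to $\mu^+$ is a
$1$-dimensional current in $X$ with $\partial T=\mu^+-\mu^-$. If $T$ is carried by
a rectifiable set with multiplicity $\theta$, its cost is
$\MM(T)=\int\theta^\alpha\,d\Haus^1$, and $T$ is \emph{optimal} if no traffic path
with the same boundary costs less. When $\mu^+=\mu$ and $\mu^-=\mu(X)\delta_0$ we
say that $T$ \emph{irrigates} $\mu$, and we call $V(\mu)$ the least cost.

Well-posedness has been a central concern in this field, largely because any
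computation replaces the data by approximate ones. That limits of optimal paths
are optimal was known for $\alpha>1-\frac1d$ \cite[Proposition 6.12]{BCM}. Colombo,
De Rosa and Marchese proved it in \cite{CDM1} for $\alpha>1-\frac1{d-1}$ and a class
of marginals, and in \cite{CDM2} for every $\alpha$, for sequences of bounded cost
with mutually singular limit marginals; see also \cite{CDMPP}. These theorems
concern subsequences. They do not say which minimizer is approached, nor how fast.

The obstruction is non-uniqueness. For instance, no path of finite cost
irrigating the uniform measure on a ball from its centre is invariant under all
rotations. Caldini, Marchese and Steinbr\"uchel \cite{CMS} showed that uniqueness
is generic in the sense of Baire, for the flat topology on boundaries. Their proof
passes through atomic data and inserts additional atoms, so it addresses neither
densities nor a prescribed number of terminals. For the Steiner problem in the
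plane, generic uniqueness is due to Ivanov and Tuzhilin \cite{IT}, see also
\cite{Obl}, and Basok, Cherkashin, Rastegaev and Teplitskaya \cite{BCRT} proved
that the ambiguous configurations have codimension at least one. To our knowledge
the Steiner case $d\ge3$ has remained open, and so has the following question.

\begin{question}\label{q}
Is the optimal traffic path unique for almost every datum? If so, do small errors
in the data and in the cost force a small error in the network, with a rate?
\end{question}

We first consider the irrigation of general measures. They will be perturbed by
multiples of a reference measure $\lambda$, chosen in one of two ways:
\begin{enumerate}
\item[(a)] $\alpha>1-\frac1d$, and $\lambda=\Leb^d$ is the Lebesgue measure on $X$;
\item[(b)] $\alpha>1-\frac1{d-1}$, and
$\lambda=\sum_j2^{-j}\Haus^{d-1}\llcorner(\Pi_j\cap X)$, where $(\Pi_j)$ enumerates
the hyperplanes $\{x_i=q\}$, $q\in\mathbb Q$, which meet the interior of $X$.
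\end{enumerate}
In the plane, (b) allows every $\alpha\in(0,1)$.

\begin{theorem}\label{t:unique}
Let $\alpha,\lambda$ be as in {\rm(a)} or {\rm(b)}, and let $\mu_0$ be any finite
positive measure on $X$ with $V(\mu_0)<\infty$. Let $\mathscr B$ be a separable
Banach space continuously and densely embedded in $C(X)$, for instance $C^k(X)$.
There is a meagre set $\mathscr N\subset\mathscr B$, null for every non-degenerate
Gaussian measure, such that for every strictly positive
$f\in\mathscr B\setminus\mathscr N$ exactly one optimal traffic path irrigates
$\mu_0+f\lambda$.
\end{theorem}

To obtain a rate we fix a probability on the data. Let $(\varphi_k)_{k\ge1}$ be the
real trigonometric system of a cube containing the $1$-neighbourhood of $X$, with
$\sup|\varphi_k|=1$, ordered by the maximum norm of the frequency. Let
$\mu_0\ge c_0\Leb^d$ be a finite measure on $X$, with $c_0>0$. Choose $s>1$ and
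$\sigma>0$ with $\sigma\sum_kk^{-s}\le c_0/2$, and set
\begin{equation}\label{e:random}
\mu_\xi:=\mu_0+\Big(\sigma\sum_{k\geq1}k^{-s}\xi_k\varphi_k\Big)\Leb^d,
\end{equation}
where the $\xi_k$ are independent and uniform on $[-1,1]$. The perturbation can be
made as small, and as many times differentiable, as one likes. We denote by $\Mass$
the mass and by $\Flat$ the flat norm.

\begin{theorem}\label{t:stable}
Let $\alpha>1-\frac1d$. There is $\gamma=\gamma(d,\alpha,s)>0$ with the following
property. For almost every $\xi$, exactly one optimal traffic path $T$ irrigates
$\mu_\xi$, and there is $C>0$ such that
\begin{equation}\label{e:main}
\Flat(S-T)\le C\Big[\big(\MM(S)-\MM(T)\big)^++\Flat(\partial S-\partial T)\Big]^\gamma
\end{equation}
for every traffic path $S$ with $\Mass(\partial S)\le4\mu_\xi(X)$ for which the
square bracket is at most $1/C$.
\end{theorem}

Our last theorem concerns Gilbert's original problem, with any number of sources
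and sinks. Fix non-zero real numbers $m_1,\dots,m_n$ with sum zero. A
configuration $x=(x_1,\dots,x_n)$ of distinct points of $\R^d$ is \emph{ambiguous}
if there is more than one optimal traffic path with boundary
$\sum_im_i\delta_{x_i}$. (Here $X$ is any convex body containing the points.)

\begin{theorem}\label{t:finite}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item If $d\ge3$, then for every choice of the masses the ambiguous configurations
lie in the zero set of a non-zero polynomial on $(\R^d)^n$. The same is true of the
configurations which have more than one shortest connecting set (Steiner tree).
\item If $d=2$, the ambiguous configurations lie in such a zero set for almost
every choice of the masses.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \eqref{e:main} only $T$ has to be generic. The path $S$ may have several
sources, and its marginals may be atomic. If $S$ is optimal for its own boundary,
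Theorem \ref{k:cost} and \eqref{e:main} give
$\Flat(S-T)\le C\,\Flat(\partial S-\partial T)^{\beta\gamma}$, where
$\beta=1-d(1-\alpha)$. Thus every discretization of $\mu_\xi$ converges, along the
whole sequence and at an algebraic rate. For classical optimal transport, compare
the estimates of Delalande and M\'erigot \cite{DM}.
\item We do not answer Question \ref{q} in full generality. Theorems
\ref{t:unique} and \ref{t:stable} need a single source and the stated bounds on
$\alpha$. We do not know whether exceptional masses really occur in Theorem
\ref{t:finite}(2). The exponent $\gamma$ is explicit but not optimized.
\end{enumerate}
\end{remark}

\subsection*{On the structure of the paper}
Sections \ref{s:notation} and \ref{s:known} contain the notation and the results
that we quote. Section \ref{s:ideas} explains the proofs informally. The three
theorems are proved in Sections \ref{s:unique}, \ref{s:stable} and \ref{s:finite}.
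The last of these can be read independently of the other two.

\section{Notation and preliminaries}\label{s:notation}

We follow \cite[Section 2]{CDM1}. A traffic path is a normal $1$-current supported
in $X$, and $\MM(T)=\infty$ unless $T$ is rectifiable with real multiplicity. The
functional $\MM$ is subadditive. For a signed measure $b$ on $X$ with $b(X)=0$ we
set
$$W(b):=\inf\{\MM(T):\partial T=b\}.$$
Then $W$ is even, subadditive and $\alpha$-homogeneous. With
$b_\mu:=\mu-\mu(X)\delta_0$ we have $V(\mu)=W(b_\mu)$.

We identify an oriented curve with the associated current. The flat norm is
$\Flat(T)=\inf\{\Mass(T-\partial R)+\Mass(R)\}$. A closed curve $\Gamma$ of length
$\ell$ bounds a cone, so that
\begin{equation}\label{e:loop}
\Flat(\Gamma)\le\min\{\ell,\ell^2\}.
\end{equation}
Concavity will be used through Taylor's formula. With
$\kappa:=\alpha(1-\alpha)/2$, for $\theta>0$ and $\theta'\ge0$ we have
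\begin{equation}\label{e:taylor}
(\theta')^\alpha\le\theta^\alpha+\alpha\theta^{\alpha-1}(\theta'-\theta)
-\kappa\max\{\theta,\theta'\}^{\alpha-2}(\theta'-\theta)^2.
\end{equation}

\section{Known results on optimal traffic paths}\label{s:known}

If $W(b)<\infty$, an optimal path $T$ with boundary $b$ exists, and its
multiplicity is at most $\Mass(b)/2$; see \cite[Sections 3 and 4]{CDM1}. In
particular
\begin{equation}\label{e:mass}
\Mass(T)\le\Mass(b)^{1-\alpha}\,\MM(T).
\end{equation}

\begin{theorem}[{\cite[Proposition 3.1]{Xia}, \cite{MS}}]\label{k:cost}
Let $b$ be a signed measure on $X$ with $b(X)=0$.
\begin{enumerate}
\item If $b$ is supported in a set of diameter $L$ contained in a $k$-dimensional
affine subspace, and $\alpha>1-\frac1k$, then $W(b)\le C\,\Mass(b)^\alpha L$.
\item If $\alpha>1-\frac1d$ and $\Mass(b)\le K$, then $W(b)\le C\,\Flat(b)^\beta$,
where $\beta:=1-d(1-\alpha)$ and $C$ depends on $X$, $\alpha$ and $K$.
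\end{enumerate}
\end{theorem}

Part (2) is stated in \cite{MS} for probability measures and the distance $W_1$.
The form above follows by homogeneity, since $\alpha\ge\beta$ and $W_1$ is
comparable to $\Flat$ on $X$.

\begin{theorem}[{\cite[Section 3]{CDM1}, \cite{Peg}, \cite[Chapter 7]{BCM}}]
\label{k:tree}
Let $V(\mu)<\infty$ and let $T$ be an optimal path irrigating $\mu$. Then
$T=\int\omega\,d\pi(\omega)$ without cancellation of mass, where $\pi$ is a measure
on simple, possibly constant, curves $\omega$ of finite length which start at $0$
and whose endpoints have law $\mu$. The multiplicity of $T$ is
$\theta(x):=\pi(\{\omega:x\in\omega\})$. For every $x\in E:=\{\theta>0\}$ there is
an arc $[0,x]_T$ which $\pi$-almost every curve through $x$ follows from $0$ to
$x$.
\end{theorem}

Consequently $\theta$ is non-increasing along $[0,x]_T$. For $t>0$ the set
$E^t:=\{\theta\ge t\}$ is a union of finitely many such arcs, hence compact,
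because its maximal points lie on essentially disjoint sets of curves.

\begin{theorem}[{\cite[Chapters 7 and 9]{BCM}, \cite{GP}, \cite{CP}}]\label{k:finite}
An optimal traffic path with finitely atomic boundary is supported on a finite
union of segments containing no loop. The same holds for a shortest connected set
containing finitely many given points. If $d=2$, every branching point outside the
support of the boundary has degree three.
\end{theorem}

\begin{theorem}[{\cite{CFM}}]\label{k:poly}
Let $S$ be a traffic path with finitely atomic boundary and $\MM(S)<\infty$. For
every $\eta>0$ there is a polyhedral traffic path $S'$ with
$\partial S'=\partial S$, $\Flat(S'-S)\le\eta$ and $\MM(S')\le\MM(S)+\eta$.
\end{theorem}

This is the main theorem of \cite{CFM} for the integrand $\theta^\alpha+a\theta$,
with $a>0$ small. To keep $S'$ in $X$, project it onto $X$ and inscribe fine
polygons in the images of its edges.

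\section{Ideas for the proofs}\label{s:ideas}

The general scheme goes back at least to Morgan's theorem \cite{Mor} on area
minimizing surfaces. The least cost is differentiable at almost every datum, and at
such a datum all minimizers have the same first variation. The difficulty is to
recover the minimizer from its first variation.

\smallskip\emph{(1) Irrigation.} The first variation of $V$ is $\alpha z$, where
$z(x)$ is the integral of $\theta^{\alpha-1}$ along the network from $0$ to $x$.
This is the \emph{landscape function} of Santambrogio \cite{San}, to whom the
comparison arguments of Lemma \ref{l:first} are essentially due. Suppose that two
optimal networks have the same landscape. If the first carries a flow $t$ at $x$,
then the landscape cannot descend from $x$ with slope greater than
$t^{\alpha-1}/\alpha$. But it descends along the second network with slope
$\theta^{\alpha-1}$, where $\theta$ is the flow of that network. Hence the second
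network carries a flow of order $t$ at $x$. The two networks therefore occupy the
same set, and the slope of $z$ determines the flow.

\smallskip\emph{(2) The rate.} We run the same argument on finite trees which are
almost optimal. It confines the large branches of such a tree to a thin
neighbourhood of an optimal tree. The last term in \eqref{e:taylor} then controls
the flows. A general competitor is reduced to an average of trees.

\smallskip\emph{(3) Finitely many terminals.} The first variation with respect to
the positions gives the directions of the edges at the leaves, as in
\cite{IT,BCRT}. If two leaves are attached to the same branching point, the lines
of their edges meet for all nearby configurations. If they are not, and $d\geq3$,
we can twist the tree about an intermediate edge and make these lines skew. So the
cost function recognizes such pairs, and we argue by induction. In the plane there
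is no room to twist, and we vary the masses instead.

\section{Proof of Theorem \ref{t:unique}}\label{s:unique}

Let $T$, $\pi$, $\theta$ and $E$ be as in Theorem \ref{k:tree}. For $x\in E$ and
for a curve $\omega$ set
$$z(x):=\int_{[0,x]_T}\theta^{\alpha-1}\,d\Haus^1,\qquad
Z(\omega):=\int_\omega\theta^{\alpha-1}\,d\Haus^1 .$$
By Fubini's theorem $\int Z\,d\pi=\MM(T)$. Also by Fubini's theorem, almost every
curve $\omega$ contains points $y\in E$, arbitrarily close to its endpoint, up to
which it follows $[0,y]_T$. At these points $z(y)\le Z(\omega)$. Let
$\bar z\in L^1(\mu)$ be the conditional expectation of $Z$ given the endpoint.

\begin{lemma}\label{l:first}
For every bounded Borel function $g\ge0$, all $x,y\in E$ and every measure
$0\le\nu\le\mu$,
\begin{gather}
V(g\mu)\le V(\mu)+\alpha\int\bar z\,(g-1)\,d\mu,\label{e:super}\\
z(x)\le z(y)+\alpha^{-1}\theta(x)^{\alpha-1}|x-y|,\label{e:valley}\\
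\alpha\int(\bar z-z(x))\,d\nu\le W\big(\nu-\nu(X)\delta_x\big).\label{e:mean}
\end{gather}
\end{lemma}

\begin{proof}
Weight each curve of $\pi$ by the value of $g$ at its endpoint, and add a finite
sum $\sum_it_i[0,x_i]_T$. Suppose that the resulting current $T'$ has non-negative
multiplicity for the orientation of $T$. Integrating \eqref{e:taylor} gives
$$\MM(T')\le\MM(T)+\alpha\int\bar z\,(g-1)\,d\mu+\alpha\sum_it_iz(x_i).$$
With no added arcs this is \eqref{e:super}. For \eqref{e:valley} take $g=1$ and add
$\theta(x)([0,y]_T-[0,x]_T)$. Restore the boundary with the segment from $y$ to
$x$, of multiplicity $\theta(x)$, and use the optimality of $T$. For \eqref{e:mean}
take $g=1-d\nu/d\mu$, add $\nu(X)[0,x]_T$, and restore the boundary with a path
from $\nu(X)\delta_x$ to $\nu$.
\end{proof}

In particular $z$ is Lipschitz on each $E^t$.

We need two properties of $\lambda$. First, $V(\lambda)<\infty$, by Theorem
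\ref{k:cost}(1) and subadditivity. Second, every non-degenerate arc in $X$ contains
a point $x$ for which there are measures $0\ne\nu_r\le\lambda$, supported in
$\overline B(x,r)$, with
\begin{equation}\label{e:probe}
W\big(\nu_r-\nu_r(X)\delta_x\big)=o(\nu_r(X))\qquad\text{as }r\to0.
\end{equation}
In case (a) take any $x$, and restrict $\lambda$ to $B(x,r)$. In case (b) the arc
meets some $\Pi_j$ at a point $x$, and we restrict
$2^{-j}\Haus^{d-1}\llcorner(\Pi_j\cap X)$ to $B(x,r)$. By convexity
$\nu_r(X)\ge cr^k$, with $k=d$ and $k=d-1$ respectively. By Theorem
\ref{k:cost}(1), the ratio in \eqref{e:probe} is $O(r^{1-k(1-\alpha)})$, which
tends to zero.

\begin{proposition}\label{p:rigid}
Let $\mu\ge c\lambda$ with $c>0$ and $V(\mu)<\infty$. If two optimal paths
$T_1,T_2$ irrigating $\mu$ satisfy $\bar z_1=\bar z_2$ $\lambda$-almost everywhere,
then $T_1=T_2$.
\end{proposition}

\begin{proof}
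\emph{Step 1: comparison of the landscapes.} We claim that for every $x\in E_1$ and
$\rho>0$ there is $y\in E_2$ with
\begin{equation}\label{e:star}
|y-x|\le\rho,\qquad z_2(y)\le z_1(x)+\rho.
\end{equation}
For $x=0$ take $y=0$. Otherwise choose a point $x'\in[0,x]_{T_1}$, within $\rho/3$
of $x$, at which \eqref{e:probe} holds. Apply \eqref{e:mean} to $T_1$, $x'$ and
$\nu=c\nu_r$, with $r<\rho/3$ small. The $\nu$-average of $\bar z_2=\bar z_1$ is
then less than $z_1(x')+\rho\le z_1(x)+\rho$. Hence a set of curves of positive
$\pi_2$-measure ends in $\overline B(x',r)$ and has $Z_2\le z_1(x)+\rho$. A
suitable point near the end of one of them satisfies \eqref{e:star}. The claim also
holds with the indices exchanged.

\step{Step 2: the networks occupy the same set.} Let $x$, $\rho$, $y$ be as above.
Let $y'$ be the point reached from $y$ by going back along $[0,y]_{T_2}$ for a
length $\rho$. If that arc is shorter than $\rho$, let $y'=0$; then
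$\theta_2(y')=\mu(X)$. In the other case, Step 1 gives $y''\in E_1$ with
$|y''-y'|\le\rho$ and $z_1(y'')\le z_2(y')+\rho$. The flow between $y'$ and $y$ is
at most $\theta_2(y')$. So, by \eqref{e:valley},
$$\rho\,\theta_2(y')^{\alpha-1}\le z_2(y)-z_2(y')\le z_1(x)-z_1(y'')+2\rho
\le\rho\big(3\alpha^{-1}\theta_1(x)^{\alpha-1}+2\big).$$
In both cases $y'\in E_2^t$ for some $t>0$ independent of $\rho$. Moreover
$|y'-x|\le2\rho$ and $z_2(y')\le z_1(x)+\rho$. The set $E_2^t$ is compact and $z_2$
is continuous on it. Letting $\rho\to0$ we get $x\in E_2$ and $z_2(x)\le z_1(x)$.
By symmetry $E_1=E_2=:E$ and $z_1=z_2=:z$ on $E$.

\step{Step 3: the flows agree.} For each $i$, the set $E$ is a countable union of
arcs $[0,x]_{T_i}$. Along these arcs $z$ is Lipschitz, with tangential gradient
$\theta_i^{\alpha-1}\tau_i$, where $\tau_i$ is the orientation of $T_i$. At
$\Haus^1$-almost every point common to two rectifiable arcs, the two tangential
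gradients coincide. Hence $\theta_1^{\alpha-1}\tau_1=\theta_2^{\alpha-1}\tau_2$
almost everywhere on $E$, and $T_1=T_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
Set $\Psi(f):=V(\mu_0+f\lambda)$ on the open convex set of strictly positive
$f\in\mathscr B$. Since $V(\mu_0+\lambda)<\infty$, \eqref{e:super} shows that
$\Psi$ is finite. It also shows that every optimal path irrigating $\mu_0+f\lambda$
satisfies
\begin{equation}\label{e:affine}
\Psi(f')\le\Psi(f)+\alpha\int\bar z\,(f'-f)\,d\lambda\qquad\text{for all }f'>0.
\end{equation}
So $\Psi$ is concave. It is non-negative, hence locally Lipschitz. By the theorems
of Mazur and of Aronszajn and Phelps \cite[Chapters 4 and 6]{BL}, such a function
is G\^ateaux differentiable outside a set which is meagre and null for every
non-degenerate Gaussian measure.

At a point of differentiability, \eqref{e:affine} implies that
$\int\bar z\varphi\,d\lambda$ is the same for all optimal paths, for every
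$\varphi\in\mathscr B$. By density the functions $\bar z$ agree $\lambda$-almost
everywhere, and Proposition \ref{p:rigid} applies.
\end{proof}

\section{Proof of Theorem \ref{t:stable}}\label{s:stable}

Write $\mu=\mu_\xi$ and $M=\mu(X)$. Recall that $\mu\ge\frac{c_0}2\Leb^d$. The
positive constants $C,c$ depend on $X,\alpha,s,\sigma,c_0,\mu_0$ and, after Step 1,
on $\xi$.

\step{Step 1: choice of $\xi$.} For $0<h\le c_0/4$ let
$$D_k(h):=2V(\mu)-V(\mu+h\varphi_k\Leb^d)-V(\mu-h\varphi_k\Leb^d).$$
Put $a_k=\sigma k^{-s}$ and fix all coordinates of $\xi$ except $\xi_k$. As a
function $v$ of the coefficient $\tau$ of $\varphi_k$, the cost is concave on
$|\tau|<a_k+c_0/2$ by \eqref{e:super}, and it takes values in $[0,C]$. So it is
$C$-Lipschitz on $|\tau|\le a_k+c_0/4$, and the measure $-v''$ has mass at most $C$
in the interior of that interval. Since
$$0\le2v(\tau)-v(\tau+h)-v(\tau-h)\le h\,(-v'')\big((\tau-h,\tau+h)\big),$$
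averaging over $|\tau|\le a_k$ gives $\mathbb E[D_k(h)]\le Ck^sh^2$. Hence the sum of
$k^{-s-2}2^{3j/2}D_k(2^{-j})$, over all $k$ and all $j$ with $2^{-j}\le c_0/4$, has
finite expectation. As $D_k$ is non-decreasing in $h$, for almost every $\xi$ we
have
\begin{equation}\label{e:second}
D_k(h)\le Ck^{s+2}h^{3/2}\qquad\text{for all }k\ge1,\ h\le c_0/8.
\end{equation}
We fix such a $\xi$.

\step{Step 2: approximate supergradients.} Let $r>0$ be small and set
$$\e:=r^p,\qquad p:=3(d+1)+3d(d+2)(s+3).$$
Call a function $z\ge0$ an \emph{$\e$-supergradient} if $\int z\,d\mu\le V(\mu)+\e$
and
$$V(\nu)\le V(\mu)+\alpha\int z\,d(\nu-\mu)+\e\qquad\text{whenever }0\le\nu\le2\mu.$$
For $x\in X$ let $\psi_x(y):=(1-|y-x|/r)^+$. By convexity
$\int_X\psi_x\,dy\ge cr^d$. Let $\langle z\rangle_x$ be the average of $z$ with
respect to $\psi_x\Leb^d$. We claim that any two $\e$-supergradients satisfy
\begin{equation}\label{e:weak}
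|\langle z\rangle_x-\langle z'\rangle_x|\le Cr\qquad\text{for all }x\in X.
\end{equation}

Test $z$ with $\mu\pm h\varphi_k\Leb^d$, test $z'$ with $\mu\mp h\varphi_k\Leb^d$,
and add. With $h=\e^{2/3}$, \eqref{e:second} gives
$$\Big|\int_X(z-z')\varphi_k\,dy\Big|\le\frac{D_k(h)+2\e}{\alpha h}
\le Ck^{s+2}\e^{1/3}.$$
Let $N=\lceil r^{-d-2}\rceil$. By Jackson's theorem, $\psi_x$ is uniformly within
$C/(rN)\le Cr^{d+1}$ of a combination of the first $CN^d$ functions $\varphi_k$,
with coefficients bounded by $C$. Since $\int_X(z+z')\,dy\le C$,
$$\Big|\int_X(z-z')\psi_x\,dy\Big|\le Cr^{d+1}+CN^{d(s+3)}\e^{1/3}\le Cr^{d+1}.$$
This proves \eqref{e:weak}.

\step{Step 3: trees.} Choose a Borel map $q:X\to X$ with finite range and
$|q(x)-x|\le r$. By Theorem \ref{k:cost}(2) we can take $q$ so close to the
identity that
\begin{equation}\label{e:quant}
W(q_\sharp\nu-\nu)\le\e^2\qquad\text{whenever }0\le\nu\le2\mu.
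\end{equation}
Let $\mu':=q_\sharp\mu=\sum_am_a\delta_a$. By a \emph{tree} we mean a polyhedral
traffic path $A$ with boundary $b_{\mu'}$ whose support, also denoted $A$, contains
no loop. A tree is connected, and its edges point away from $0$. For $x\in A$ let
$[0,x]_A$ be the arc from $0$ to $x$ in $A$, and let
$$\theta_A(x):=\mu'(\{a:x\in[0,a]_A\}),\qquad
z_A(x):=\int_{[0,x]_A}\theta_A^{\alpha-1}\,d\Haus^1.$$
Then $\int z_A\,d\mu'=\MM(A)$ and $\Mass(A)\le M^{1-\alpha}\MM(A)$. Put
$e_A:=\MM(A)-V(\mu')\geq0$, and call $A$ \emph{good} if $e_A\le\e/2$. By Theorem
\ref{k:finite} there is a tree $B$ with $e_B=0$. We fix one.

For a finitely atomic signed measure $\nu$ on $A$, let
$A_\nu:=\sum_x\nu(\{x\})[0,x]_A$ and let $\theta^\nu$ be its multiplicity. If
$\theta^\nu\ge0$, then \eqref{e:taylor} gives
\begin{equation}\label{e:reweight}
\MM(A_\nu)\le\MM(A)+\alpha\int z_A\,d(\nu-\mu')-G_A(\nu),
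\end{equation}
where
$$G_A(\nu):=\kappa\int_A\max\{\theta_A,\theta^\nu\}^{\alpha-2}
(\theta^\nu-\theta_A)^2\,d\Haus^1\ \ge0.$$
By \eqref{e:quant} and \eqref{e:reweight}, $z_A\circ q$ is an $\e$-supergradient
for every good tree $A$. If moreover $\nu(X)=M$, then
$V(\mu')\le\MM(A_\nu)+W(\mu'-\nu)$, and so
\begin{equation}\label{e:key}
\alpha\int z_A\,d(\mu'-\nu)+G_A(\nu)\le W(\mu'-\nu)+e_A.
\end{equation}

We draw three consequences. Let $A$ be good and let $x,y\in A$. Taking
$\nu=\mu'+t(\delta_y-\delta_x)$ in \eqref{e:key}, we get
\begin{equation}\label{e:valleyA}
z_A(x)\le z_A(y)+\frac{t^{\alpha-1}}\alpha|x-y|+\frac\e{\alpha t}
\qquad\text{if }0<t\le\theta_A(x).
\end{equation}
Next let $x,y\in B$ and let $d_B(x,y)$ be the length of the arc joining them in
$B$. Apply \eqref{e:key} to $B$ with $\nu=\mu'\pm t(\delta_y-\delta_x)$ and add.
The linear terms cancel and $G_B(\nu)\ge ct^2d_B(x,y)$. Hence
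\begin{equation}\label{e:chord}
d_B(x,y)\le Ct^{\alpha-2}|x-y|\qquad\text{if }0<t\le\min\{\theta_B(x),\theta_B(y)\}.
\end{equation}
Finally let $\eta:=\frac{c_0}2\psi_x\Leb^d\le\mu$ and take
$\nu=\mu'-q_\sharp\eta+\eta(X)\delta_x$. By Theorem \ref{k:cost}(1),
$W(\mu'-\nu)\le C\eta(X)^\alpha r$. Dividing \eqref{e:key} by $\eta(X)\ge cr^d$, we
obtain
\begin{equation}\label{e:meanA}
\langle z_A\circ q\rangle_x\le z_A(x)+Cr^\beta.
\end{equation}

\step{Step 4: the large branches of a good tree are close to $B$.} Let $A$ be good.
By \eqref{e:weak} and \eqref{e:meanA},
$\langle z_B\circ q\rangle_x\le z_A(x)+Cr^\beta$ for every $x\in A$. Set
$\rho:=Cr^\beta$ with $C$ large. Then for every $x\in A$ there is an atom $y$ of
$\mu'$, in particular a point of $B$, with
\begin{equation}\label{e:starA}
|y-x|\le\rho,\qquad z_B(y)\le z_A(x)+\rho.
\end{equation}
The same holds with $A$ and $B$ exchanged.

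Put $t:=\rho^{1/5}$. For small $r$ we have $t\le\min\{1,M\}$ and
$\e\le\rho t^\alpha$. We claim that for every $x\in A$ with $\theta_A(x)\ge t$
there is $P(x)\in B$ with
\begin{equation}\label{e:P}
|P(x)-x|\le2\rho,\qquad z_B(P(x))\le z_A(x)+\rho,\qquad\theta_B(P(x))\ge ct,
\end{equation}
and that we may take $P(0)=0$.

Choose $y$ as in \eqref{e:starA}, and let $P(x)$ be the point reached from $y$ by
going back along $[0,y]_B$ for a length $\rho$. If the arc is too short, let
$P(x)=0$; then \eqref{e:P} is clear. Otherwise only the last inequality needs a
proof. Choose $y''\in A$ with $|y''-P(x)|\le\rho$ and
$z_A(y'')\le z_B(P(x))+\rho$. By \eqref{e:valleyA},
$$\rho\,\theta_B(P(x))^{\alpha-1}\le z_B(y)-z_B(P(x))\le z_A(x)-z_A(y'')+2\rho
\le C\rho\,t^{\alpha-1},$$
which proves the claim.

\step{Step 5: every good tree is close to $B$.} For each atom $a$ of $\mu'$ let
$x_a$ be the last point of $[0,a]_A$ at which $\theta_A\ge t$, and let
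$\nu:=\sum_am_a\delta_{P(x_a)}$. The current
$A':=\sum_am_a[0,x_a]_A$ is the part of $A$ where $\theta_A\ge t$. Therefore
\begin{equation}\label{e:tail}
\Mass(A-A')\le t^{1-\alpha}\MM(A)\le Ct^{1-\alpha},\qquad
\Flat(\mu'-\nu)\le Ct^{1-\alpha}+2M\rho\le Ct^{1-\alpha}.
\end{equation}

We first compare $A'$ with $B_\nu$. Let $\ell_a$ be the length of $[0,x_a]_A$.
Divide this arc by points $0=u_0,\dots,u_n=x_a$ into $n\le1+\ell_a/\rho$ pieces of
length at most $\rho$. Then $|P(u_i)-P(u_{i+1})|\le5\rho$. By \eqref{e:P} and
\eqref{e:chord}, these two points are joined in $B$ by an arc of length at most
$Ct^{\alpha-2}\rho$. This arc, the piece of $A$ between $u_i$ and $u_{i+1}$, and two
segments form a closed curve of length at most $Ct^{\alpha-2}\rho$. The sum of
these curves over $i$ is $[0,x_a]_A-[0,P(x_a)]_B$ plus the segment from $x_a$ to
$P(x_a)$. By \eqref{e:loop},
$$\Flat\big([0,x_a]_A-[0,P(x_a)]_B\big)\le2\rho+Ct^{2\alpha-4}\rho\,(\rho+\ell_a).$$
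Since $\sum_am_a\ell_a\le\Mass(A)\le C$ and $\rho=t^5$, we get
\begin{equation}\label{e:project}
\Flat(A'-B_\nu)\le Ct.
\end{equation}

We now compare $B_\nu$ with $B$. By \eqref{e:P},
$$\int z_B\,d\nu\le\int z_A\,d\mu'+M\rho\le\int z_B\,d\mu'+\e+M\rho.$$
Apply \eqref{e:key} to $B$ and $\nu$. Together with \eqref{e:tail} and Theorem
\ref{k:cost}(2), it gives $G_B(\nu)\le Ct^{\beta(1-\alpha)}$. Moreover
$\Mass(B_\nu)\le M^{1-\alpha}\int z_B\,d\nu\le C$. As $\theta_B,\theta^\nu\le M$, the
Cauchy--Schwarz inequality yields
$$\Mass(B_\nu-B)^2\le C\,G_B(\nu)\int_B(\theta_B+\theta^\nu)\,d\Haus^1
\le Ct^{\beta(1-\alpha)}.$$
With \eqref{e:tail} and \eqref{e:project} we conclude that, for every good tree $A$,
\begin{equation}\label{e:trees}
\Flat(A-B)\le Cr^{\gamma_0},\qquad\gamma_0:=\beta^2(1-\alpha)/10.
\end{equation}

\step{Step 6: general competitors.} Let $S$ be a traffic path with
$\Mass(\partial S)\le4M$, and suppose that
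$$\Delta:=(\MM(S)-V(\mu))^++\Flat(\partial S-b_\mu)$$
satisfies $\Delta^\beta\le\e^2$. By Theorem \ref{k:cost}(2) and \eqref{e:quant}, an
optimal path with boundary $b_{\mu'}-\partial S$ has cost at most $C\e^2$. By
\eqref{e:mass} its mass is also at most $C\e^2$. Add it to $S$ and apply Theorem
\ref{k:poly}. We obtain a polyhedral $S'$ with
$$\partial S'=b_{\mu'},\qquad\Flat(S'-S)\le C\e^2,\qquad\MM(S')\le V(\mu')+C\e^2.$$
Regard $S'$ as a non-negative flow on a finite directed graph. Subtracting directed
cycles as long as possible, write
$$S'=S''+\Gamma,\qquad\Gamma=\sum_jw_j\Gamma_j,$$
where $w_j>0$, the $\Gamma_j$ are simple directed cycles, and the non-negative flow
$S''$ contains no directed cycle. Then $S''$ has multiplicity at most $M$, and
$V(\mu')\le\MM(S'')\le\MM(S')$.

We first show that $\Gamma$ is small. Let $u$ be its multiplicity and let
$H(u):=\min\{u,u^\alpha\}$. For $0\le\theta\le M$ we have
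$(\theta+u)^\alpha-\theta^\alpha\ge cH(u)$. Hence
$$I:=\int H(u)\,d\Haus^1\le C\big(\MM(S')-\MM(S'')\big)\le C\e^2<1.$$
The function $H$ is increasing and $H(u)/u$ is non-increasing. So any family of the
cycles, with lengths $\ell_j$ and total weight $\Lambda$, satisfies
$$\frac{H(\Lambda)}\Lambda\sum_jw_j\ell_j\le I.$$
For the cycles with $\ell_j>1$ this gives $\Lambda<1$, and then
$\sum w_j\ell_j\le I$. For those with $2^{-i-1}<\ell_j\le2^{-i}$ it gives
$H(\Lambda)\le2^{i+1}I$, so $\Lambda\le C2^{i/\alpha}I$. Since $\alpha>1/2$,
\eqref{e:loop} yields
$$\Flat(\Gamma)\le I+C\sum_{i\ge0}4^{-i}2^{i/\alpha}I\le C\e^2.$$

The non-negative flows with boundary $b_{\mu'}$ on the edges of $S''$ form a
polytope, which is compact because there is no directed cycle. A vertex of this
polytope contains no loop, since a small circulation along a loop could be both
added and subtracted. So $S''=\sum_jp_jA_j$ is a convex combination of trees. By
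concavity,
$$\sum_jp_je_{A_j}\le\MM(S'')-V(\mu')\le C\e^2.$$
The trees which are not good therefore have total weight at most $C\e$. Since
$\Flat(A_j-B)\le C(1+e_{A_j})$, they contribute at most $C\e$ to
$\sum_jp_j\Flat(A_j-B)$. For the good trees we use \eqref{e:trees}. Altogether,
$$\Flat(S-B)\le Cr^{\gamma_0}.$$

Every optimal path $T$ irrigating $\mu$ has $\Delta=0$, so it satisfies the same
estimate for every small $r$. Consequently $T$ is unique, and
$\Flat(S-T)\le Cr^{\gamma_0}$ whenever $\Delta^\beta\le r^{2p}$ and $r$ is small.
This is \eqref{e:main} with $\gamma=\beta\gamma_0/(2p)$.\qed

\section{Proof of Theorem \ref{t:finite}}\label{s:finite}

\subsection{Weighted forests}
A \emph{weighted forest} $G$ is a finite graph without cycles, with weights $w_e>0$
on its edges. Its vertices are the \emph{terminals} $1,\dots,n$, which may be
isolated, and some \emph{free} vertices, each of degree at least three.
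Isomorphisms are required to preserve the weights and the labels of the terminals.

A \emph{realization} of $G$ at $x\in(\R^d)^n$ assigns a point $y_v\in\R^d$ to each
vertex, with $y_i=x_i$ for the terminals. Its cost is $\sum_ew_e\ell_e$, where
$\ell_e$ is the length of the segment representing $e$. Let $c_G(x)$ be the least
cost. A realization is \emph{regular} if it is an embedding of $G$ and is
\emph{balanced}: at each free vertex $\sum_ew_e\tau_e=0$, the sum running over the
incident edges with their outgoing unit directions $\tau_e$. Let $O_G$ be the set of
the $x$ at which a regular realization exists.

\begin{lemma}\label{l:analytic}
A regular realization is the only realization of least cost. The set $O_G$ is open.
The regular realization and $c_G$ depend real-analytically on $x$ and on the
weights, and $\nabla_{x_i}c_G=-\sum_{e\ni i}w_e\tau_e$.
\end{lemma}

\begin{proof}
The cost is convex in the free positions, and a regular realization is a critical
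point. The Hessian there is $\sum_{e=ab}(w_e/\ell_e)|(v_a-v_b)^\perp|^2$, where
$\perp$ denotes the component normal to $e$ and $v$ vanishes at the terminals.

Suppose that it vanishes for some $v\ne0$. The vertices with $v\ne0$ span a forest,
so one of them has $v=0$ at all its neighbours but at most one. All its edges but
at most one are then collinear. This is impossible at an embedded balanced vertex
of degree at least three. So the Hessian is positive definite, and the lemma
follows from the implicit function theorem.
\end{proof}

A regular realization stays regular under the following \emph{moves}, provided they
are small:
\begin{enumerate}
\item[(M1)] a rigid motion of a connected component;
\item[(M2)] a translation along an edge, or a rotation about its line, of
everything lying on one side of that edge;
\item[(M3)] independent rotations, about a vertex, of the branches issuing from it;
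if the vertex is free, the new directions must be balanced.
\end{enumerate}
By Lemma \ref{l:analytic}, the outcome is \emph{the} regular realization at the new
positions of the terminals.

\begin{proposition}\label{p:forest}
Let $d\ge3$. If $c_G=c_H$ on a non-empty open set $O\subset O_G\cap O_H$, then $G$
and $H$ are isomorphic.
\end{proposition}

\begin{proof}
We argue by induction on $n$. If $G$ has no edges then $c_G=0$, and $H$ has none
either. This covers the case $n=1$. Assume that $G$ has an edge.

\step{Step 1: general position.} After shrinking $O$, we may assume that in neither
realization two adjacent edges are collinear. Indeed this is an open condition, and
it can be achieved for one pair of edges at a time by (M3). This is clear at a
terminal. At a free vertex of degree $k$ the directions are not all collinear, so
the nearby balanced $k$-tuples of directions form a manifold of dimension
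$k(d-1)-d$. Those with $\tau_1=-\tau_2$ are determined by
$\tau_1,\tau_4,\dots,\tau_k$. They form a set of dimension at most $(k-2)(d-1)$,
which is smaller because $d\ge3$.

\step{Step 2: the leaves agree.} The norm $|\nabla_{x_i}c_G|$ is zero if $i$ is
isolated, and is the weight of its edge if $i$ is a leaf. If $i$ has degree at least
two, this norm is not constant under (M3). Hence $G$ and $H$ have the same leaves.
The edge at a leaf $i$ has the same weight and the same direction $\tau_i$ in both.
Let $L_i$ be the line containing it.

Let $v$ be the neighbour of an endpoint of a longest path in $G$. It is adjacent to
a leaf, and at most one of its neighbours is not a leaf.

\step{Step 3: the case where $v$ is a terminal $j$.} Let $i$ be a leaf adjacent to
$j$ in $G$. Then $x_j\in L_i$ throughout $O$. By (M1), $i$ and $j$ lie in the same
component of $H$. If the path from $i$ to $j$ in $H$ had a second edge, that edge
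would not be parallel to $L_i$, and lengthening it by (M2) would move $x_j$ off
$L_i$. So $i$ is adjacent to $j$ in $H$ too. Delete $i$ and its edge from both
forests. The costs of the reduced forests agree on the projection of $O$, and the
inductive hypothesis applies.

\step{Step 4: the case where $v$ is free.} There are at least two leaves adjacent to
$v$. If $i,j$ are two of them, then throughout $O$ the lines $L_i$ and $L_j$ meet at
exactly one point, namely $y_v$. By (M1) and $d\ge3$, $i$ and $j$ lie in the same
component of $H$. They are not adjacent, since $L_i\ne L_j$. We claim that they have
a common neighbour in $H$.

Otherwise the second edge $e$ of the path from $i$ to $j$ in $H$ is not the edge at
$j$. Its direction $u$ is not parallel to $\tau_i$. Apply to the side of $e$
containing $j$ a small rotation $g$ about the line of $e$, followed by a small
translation along $u$. This leaves $L_i$ fixed, and the two lines must still meet.
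Varying the translation, we find that $u$ lies in the span of $\tau_i$ and
$g\tau_j$. Hence
$$g\tau_j\in\operatorname{span}(\tau_i,u)\qquad\text{for every small rotation }g.$$
In $u^\perp$, which has dimension at least two, the orbit of a non-zero vector under
small rotations is not contained in a line. So $\tau_j$ is parallel to $u$.

Now project along $u$. The line $gL_j$ becomes a point, and for every small $g$
this point lies on the projection of $L_i$, which is a fixed line. For the same
reason as before, $L_j$ must be the axis of rotation, that is, $e\subset L_j$. So
the neighbour of $i$ in $H$ lies in $L_i\cap L_j$. By symmetry, so does the
neighbour of $j$. Two distinct vertices then occupy the same point, which is
impossible. This proves the claim.

Thus all the leaves adjacent to $v$ in $G$ are adjacent in $H$ to a single vertex
$v'$, located at $y_v$. This vertex is free, because no terminal is located at
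$y_v$. Delete these leaves from both forests, and declare $v$ and $v'$ to be a new
terminal. The reduced forests $G',H'$ have fewer terminals. They have regular
realizations of equal cost at every configuration $x'$ obtained in this way from
some $x\in O$.

These $x'$ form an open set. Indeed, take the regular realization of $G'$ at a
nearby configuration. It has at most one edge at $v$. So we can restore the deleted
edges by a small rigid motion, keeping $v$ balanced, and we obtain a regular
realization of $G$ at a point of $O$. By induction $G'$ and $H'$ are isomorphic,
and hence so are $G$ and $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(1)]
By Theorem \ref{k:finite} and optimality with respect to the branching points, an
optimal path is a regular realization of a weighted forest. The flow through an edge
is the sum of the masses on one side of it, and $w_e$ is the $\alpha$-th power of its
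absolute value. There are at most $n-2$ free vertices, so only finitely many weighted
forests occur. By Lemma \ref{l:analytic}, two distinct optimal paths correspond to
non-isomorphic forests $G,H$. Hence every ambiguous configuration lies in one of
finitely many sets
$$\{x\in O_G\cap O_H:\ c_G(x)=c_H(x)\}.$$
These sets are semialgebraic by the Tarski--Seidenberg theorem, and they have empty
interior by Proposition \ref{p:forest}. So each lies in the zero set of a non-zero
polynomial \cite[Chapter 2]{BCR}. For Steiner trees the proof is the same, with all
weights equal to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(2)]
We may assume that no non-empty proper subfamily of the masses has sum zero. By
Theorem \ref{k:finite}, the forests that occur are then connected, with free
vertices of degree three. Their weights are determined by $m$ as above, and their
costs are analytic in $(x,m)$.

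We show that if two such trees $G,H$ have regular realizations of equal cost for all
$(x,m)$ in an open set, then they are isomorphic. By analyticity, the set of pairs
$(x,m)$ at which two non-isomorphic trees tie is then null. Fubini's theorem and the
semialgebraic argument above complete the proof.

We repeat the induction of Proposition \ref{p:forest}, adding the masses of the
deleted leaves to that of their neighbour. The case $n=2$ is trivial. Steps 1--3
remain valid, because no two edges are collinear at a free vertex of degree three.
Suppose that two leaves $i,j$ are adjacent to a free vertex of $G$. The angle
between their edges is determined by $m_i$ and $m_j$. If $i,j$ have a common
neighbour in $H$, we delete these two leaves as in Step 4. The reduced data again
fill an open set, since the deleted edges can be restored continuously. So it
remains to exclude that the path from $i$ to $j$ in $H$ consists of edges
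$e_0,\dots,e_k$ with $k\ge2$.

The inner vertices of this path are free, since a rotation (M3) about a terminal
would change the angle just mentioned. Orient the path from $i$ to $j$. Let $u_l$,
$\ell_l$ and $t_l$ be the direction, the length and the signed flow of $e_l$, so that
$t_0=-m_i$ and $t_k=m_j$. The vectors $u_0$ and $u_k$ are independent. Set
$\phi(t):=|t|^{\alpha-2}t$ and define $\zeta\in\R^2$ by
$$\zeta\cdot u_0=\phi(t_0),\qquad\zeta\cdot u_k=\phi(t_k).$$
Differentiate the cost as $m_j$ increases and $m_i$ decreases at unit rate. In $H$
the derivative is $\alpha\sum_l\ell_l\phi(t_l)$. In $G$ the path from $i$ to $j$ has
just two edges, with directions $u_0,u_k$ and flows $t_0,t_k$, so the derivative is
$\alpha\,\zeta\cdot(x_j-x_i)$. Therefore
$$\sum_{l=0}^k\ell_l\big(\phi(t_l)-\zeta\cdot u_l\big)=0.$$
Varying the lengths by (M2), we get $\zeta\cdot u_l=\phi(t_l)$ for every $l$.

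Now keep $m_i,m_j$ fixed and transfer mass between the side branches at the two ends
of $e_1$. Then $t=t_1$ ranges over an interval. In an oriented orthonormal frame
whose first vector is $u_0$, the vector $\zeta=(\phi(t_0),b)$ stays constant. By the
balance condition, the angle $\vartheta(t)\in(0,\pi)$ between $u_0$ and $u_1$
satisfies
$$\cos\vartheta(t)=\frac{|t_0|^{2\alpha}+|t|^{2\alpha}-|t-t_0|^{2\alpha}}
{2|t_0|^\alpha|t|^\alpha}.$$
Thus, with a fixed choice of sign,
$$\phi(t)=\phi(t_0)\cos\vartheta(t)\pm b\sin\vartheta(t)$$
on an interval. By the strict triangle inequality for $|\cdot|^\alpha$, the function
$\vartheta$ is analytic on $\R\setminus\{0,t_0\}$. So the identity holds on a whole
component of this set. The right-hand side is bounded, so $0$ is not an endpoint of
that component, which is therefore unbounded. As $|t|\to\infty$, both $\phi(t)$ and
$\cos\vartheta(t)$ tend to zero. Hence $b=0$, and $\zeta$ is parallel to $u_0$.

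The same argument at the other end of the path shows that $\zeta$ is parallel to
$u_k$. Since $\zeta\ne0$, this contradicts the independence of $u_0$ and $u_k$.
\end{proof}

\end{document}
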